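\documentclass[aps,prl,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\def\eq#1{(\ref{#1})}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Semiclassical trace formula for spin-orbit interactions with mode conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a trace formula for strong spin-orbit coupling that includes the periodic orbits on which the spin-orbit field vanishes. It holds for any fixed half-integer spin in two and three dimensions, for fields that depend on momentum or on position and have isolated conical zeros. The remainder is a positive power of $\hbar$. Orbits that pass the zeros diabatically have amplitudes of Gutzwiller's form with a complex monodromy matrix. Every other passage suppresses the amplitude by a power of $1/|\ln\hbar|$. We evaluate the formula for the axial orbits of a quantum dot with Rashba interaction.
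\end{abstract}

\maketitle

Gutzwiller's trace formula \cite{gutz} requires the stability matrix of each periodic orbit. In the presence of a strong spin-orbit interaction, some of the shortest orbits do not have one. The spin-orbit field of a time-reversal invariant system is odd in the momentum, so it vanishes at the turning points of every self-retracing orbit. There the spin-split energy surfaces touch and the linearized equations of motion are singular. This is the mode-conversion problem, and it arises already in the simplest model of a semiconductor quantum dot.

Littlejohn and Flynn \cite{lifl} developed the theory away from such points. Bolte and Keppeler \cite{boke} derived trace formulae for weak coupling, and for strong coupling when the field does not vanish. Frisk and Guhr \cite{frgu} proposed that orbits cross the zeros diabatically. Amann and Brack \cite{cham} found evidence for this, but could not calculate the amplitudes. Pletyukhov, Amann, Mehta and Brack \cite{pamb} avoided the singularity by making the spin a classical variable, and a phase correction was added in \cite{plza}. Their stationary-phase approximation is controlled only for large spin, and its use for spin $1/2$ has been disputed \cite{comm}. The passage of a single wave packet through a conical crossing is understood through the work of Hagedorn \cite{hage}, of Fermanian Kammerer, Gamble and Hari \cite{fgh}, and of Curely \cite{cure}. A quantization rule is known for a separable model \cite{fln}, and a trace formula with branching orbits for singular scalar potentials \cite{wyz}. To our knowledge, no controlled trace formula has been given for orbits through a conical crossing.

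In this letter we prove such a formula at fixed spin, Eqs.~\eq{trace} and \eq{amp}, and evaluate its amplitudes in Eqs.~\eq{dia}--\eq{libr}. We take the trace in coherent states, following Combescure, Ralston and Robert \cite{crr}, and we treat a single passage as in \cite{hage,fgh}. The main new step is to show that the trace is confined to thin tubes around the periodic orbits, although the classical flow branches and has no linearization there.

We consider, in $d=2$ or $3$ dimensions and for spin $S\in\{1/2,3/2,\dots\}$, the Hamiltonian
\be
\widehat H=\widehat H_0(\hat q,\hat p)+\hat{\bf s}\cdot{\bf C}(\hat q)\,.
\label{ham}
\ee
The coupling constant is included in ${\bf C}$ and kept fixed as $\hbar\to0$, which is the strong-coupling limit of \cite{boke}. A field depending only on the momentum takes this form after the canonical exchange of coordinates and momenta. We write $z=(q,p)$. The real Weyl symbol $H_0(z)$ is assumed to be smooth, to grow like $|z|^2$, and to have bounded derivatives of order $\ge2$. The field is smooth with bounded derivatives of order $\ge1$. Its zeros $q_*$ are conical, meaning that $G=d{\bf C}(q_*)$ has rank $d$.

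The classical Hamiltonians are
\be
H_m=H_0+m\lambda\,,\qquad\lambda=|{\bf C}|\,,\qquad m=-S,\dots,S\,,
\ee
and they coincide on $\Sigma=\{z:\lambda=0\}$. We fix an energy $E$ at which no $H_m$ has an equilibrium, and at which the velocity $v=\partial_pH_0$ does not vanish on $\Sigma$.

For each $m$, exactly one trajectory of $H_m$ leaves a point $(q_*,p_*)\in\Sigma$ of energy $E$, and exactly one arrives there (cf.\ \cite{fege}). Indeed, with $q=q_*+tu$ the force is smooth in $(t,u,p)$ on either side of $t=0$, and the integrated equations for $(u,p)$ form a contraction near $(v,p_*)$. The solution $z(t)$ is $C^2$ up to $t=0$.

A {\it periodic orbit} is a closed continuous curve of energy $E$ that follows some $H_m$ outside $\Sigma$ and may change $m$ on $\Sigma$. Repetitions count as separate orbits. If the orbit meets $\Sigma$, it consists of {\it passages} $j=1,\dots,n$, each followed by a {\it leg} with label $m_j$. Indices are cyclic, and we set
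\be
k_j=m_j+m_{j-1}\,.
\ee
The field reverses at a passage, so the spin keeps its direction in space if $k_j=0$. We call such a passage {\it diabatic}.

We first attach a finite stability matrix to each leg. Let a passage occur at $t=0$, and put $\alpha=|Gv|$. Choose a right-handed orthonormal frame ${\bf n}_i$ in spin space and vectors $e_1,\dots,e_{d-1}$ such that $Gv=\alpha{\bf n}_3$ and $Ge_i=\sqrt\alpha\,{\bf n}_i$. Displacements of $q$ are written as
\be
y=xv+\sum_{i=1}^{d-1}b_ie_i\,,
\ee
so that $b$ is an impact parameter. Its conjugate momentum is $\xi$, and $b_2=0$ if $d=2$. The spin projection on ${\bf n}_3$ is $\mu=m\,{\rm sgn}\,t$, and $|\mu\rangle$ denotes the standard basis of this frame.

Let $e(t)$ and $Q_m(t)$ be the linear and quadratic Taylor terms of $H_m$ at $z(t)$. We quantize them symmetrically in $y$ and $D=-i\partial_y$. The Hamiltonian $Q_m$ generates the Jacobi fields and conserves $e$. Near the passage,
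\be
Q_m(t)=\frac{\mu b^2}{2t}+\hbox{a quadratic form with bounded coefficients}.
\ee
We remove the pole by the substitutions
\be
\xi\to\xi+\mu b\ln|t|\,,\qquad u\to\exp\!\big(\tfrac i2\mu b^2\ln|t|\big)\,u
\label{reg}
\ee
in the Jacobi equation and in $i\partial_tu=\widehat Q_mu$. The new coefficients are $O(\ln^2|t|)$, which is integrable. Hence the regularized Jacobi fields have limits as $t\to\pm0$, and so do the regularized wave functions. We call the latter limits $u^\pm$. In the same limit
\be
\hat e\to\hat e^\pm=D_x+\mu\alpha x+\partial_qH_0\cdot y\,.
\label{epm}
\ee

A Jacobi field with $e=0$ can be brought to $x=0$ at either end of a leg by adding a multiple of $\dot z$. Leg $j$ thus defines a symplectic map $P_j:(b,\xi)\mapsto(b',\xi')$. Let $B_j=\partial b'/\partial\xi$. If $\det B_j\ne0$, the map has a quadratic generating function $W_j$, with $\xi'=\partial_{b'}W_j$ and $\xi=-\partial_bW_j$.

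Likewise, the evolution along the leg takes solutions of $\hat e^+u=0$ to solutions of $\hat e^-u=0$. These are fixed by their values at $x=0$, normalized with the Jacobian of $y\mapsto(x,b)$. The induced operator quantizes $P_j$, so its kernel is
\be
K_j(b',b)=\frac{\exp[\,iW_j(b',b)-i\pi\nu_j/2\,]}{(2\pi i)^{(d-1)/2}\,|\det B_j|^{1/2}}\,.
\ee
This defines the Maslov index $\nu_j$ modulo 4. Parallel transport of the eigenspinor along leg $j$ takes $|m_j\rangle$ at passage $j$ to $e^{i\gamma_j}|-m_j\rangle$ at passage $j+1$. The Berry phase of the orbit is $\gamma_{po}=\sum_j\gamma_j$.

A passage is described by the Landau-Zener equation \cite{lzm}
\be
i\partial_\sigma u=(\sigma\hat s_3+b_1\hat s_1+b_2\hat s_2)\,u\,.
\label{lz}
\ee
Writing it in its instantaneous eigenbasis shows that, for $\sigma\to\pm\infty$,
\be
u=\exp\!\big[-\tfrac i2\hat s_3(\sigma^2+b^2\ln|\sigma|)\big]\,c_\pm+O\big(|b/\sigma|+b^4/\sigma^2\big)\,.
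\label{lzas}
\ee
We define $Z(b)$ by $c_+=Z(b)\,c_-$. For $S=1/2$ and initial spin up, the lower component is proportional to the Weber function $D_{-1-ib^2/4}(e^{-3\pi i/4}\sigma)$. Its asymptotics give
\be
Z=\begin{pmatrix}a&-\bar\beta\\ \beta&a\end{pmatrix},\qquad a=e^{-\pi b^2/4},\qquad
\beta=\sqrt{\frac\pi2}\,\frac{(b_1+ib_2)\,e^{-\pi b^2/8-3\pi i/4}}{\Gamma(1+ib^2/4)}\,.
\label{Z}
\ee
For general $S$, $Z$ is the spin-$S$ representation of this SU(2) matrix. Thus $Z_{\mu'\mu}$ is $\beta^{\mu-\mu'}$ or $\bar\beta^{\mu'-\mu}$ times a polynomial in $a$ that is divisible by $a^{|\mu+\mu'|}$. To passage $j$ we assign the function
\be
F_j(b)=Z_{m_j,-m_{j-1}}(b)\,\exp\!\Big(-\frac i4\,k_jb^2\ln\frac{\alpha_j}\hbar\Big).
\label{F}
\ee
By Stirling's formula it can be written as
\be
F_j=h_j\,e^{i\Phi_j},\qquad\Phi_j=-\frac{k_jb^2}4\Big[\ln\frac{\alpha_j}\hbar+1-\ln\Big(1+\frac{b^2}4\Big)\Big].
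\label{Fphase}
\ee
Here $h_j$ is independent of $\hbar$ and bounded with all its derivatives. It has Gaussian decay if $m_j\ne m_{j-1}$, and $h_j(0)=0$ if $k_j\ne0$.

We can now state the result. Let $\rho(x)=(2\pi)^{-1}\!\int\tilde\rho(t)e^{itx}dt$ with $\tilde\rho\in C_c^\infty(0,\infty)$. Let $|z\rangle$ be the Gaussian coherent states, and let $\hat f=(2\pi\hbar)^{-d}\!\int f(z)|z\rangle\langle z|\,dz$ with $f\in C_c^\infty$. An orbit that avoids $\Sigma$ is called nondegenerate if its reduced monodromy matrix satisfies $\det(M_{po}-1)\ne0$. An orbit that meets $\Sigma$ is called nondegenerate if $\det B_j\ne0$ on every leg.

{\it Suppose that the periodic orbits which meet the support of $f$ and have periods $T_{po}$ in the support of $\tilde\rho$ are nondegenerate. Then they are finite in number, and for every $\epsilon>0$}
\be
{\rm Tr}\Big[\hat f\,\rho\Big(\frac{E-\widehat H}\hbar\Big)\Big]
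=\sum_{po}\frac{\tilde\rho(T_{po})}{2\pi}\Big(\oint_{ppo}f\,dt\Big){\cal A}_{po}\,e^{i{\cal S}_{po}/\hbar}+O(\hbar^{1/8-\epsilon})\,.
\label{trace}
\ee
{\it Here ${\cal S}_{po}=\oint p\cdot dq$, and $ppo$ is the primitive orbit. Orbits that avoid $\Sigma$ have the usual amplitude $e^{i\gamma_{po}-i\pi\sigma_{po}/2}|\det(M_{po}-1)|^{-1/2}$, with Maslov index $\sigma_{po}$. Orbits that meet $\Sigma$ have}
\be
{\cal A}_{po}=e^{i\gamma_{po}}\int\prod_{j=1}^nK_j(b^{(j+1)},b^{(j)})\,F_j(b^{(j)})\,\vartheta(\hbar^{1/4}b^{(j)})\,db^{(j)},
\label{amp}
\ee
{\it where $\vartheta$ is any smooth function equal to $1$ for $|b|\le1$ and to $0$ for $|b|\ge2$.}

If $f=1$ near the surfaces $H_m=E$, then $\hat f$ may be dropped, since $\widehat H-E$ is elliptic elsewhere. Equation \eq{trace} then says that the coarse-grained density of states oscillates as
\be
\delta g(E)=\frac1{\pi\hbar}\sum_{po}T_{ppo}\,{\rm Re}\big({\cal A}_{po}\,e^{i{\cal S}_{po}/\hbar}\big).
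\label{dg}
\ee

The proof has five steps. We put $\ell=\ln(1/\hbar)$, and $\lesssim$ denotes a bound up to a constant times a power of $\ell$. ``Negligible'' means $O(\hbar^N)$ for any $N$, with series truncated at a sufficiently high order. The norm $\|u\|_N$ is the sum of the $L^2$ norms of all monomials of degree $\le N$ in $(y,D)$ applied to $u$. We fix $0<\eta\le1/8$ and set
\[
R=\hbar^{-\eta},\qquad\delta=\sqrt\hbar\,R\,.
\]

The wave packet with center $z$ and profile $u$ is
\[
(\Lambda_zu)(q')=\hbar^{-d/4}e^{ip\cdot(q'-q)/\hbar}\,u\big((q'-q)/\sqrt\hbar\,\big)\,.
\]
Along a trajectory of $H_m$ we write $\psi=e^{i{\cal R}/\hbar}\Lambda_{z(t)}u$ with ${\cal R}=\int(p\cdot\dot q-H_m)\,dt$. The Schr\"odinger equation becomes
\be
i\hbar\,\partial_tu=\Big[\hbar\widehat V+\hat{\bf s}\cdot{\bf C}(q+\sqrt\hbar\,y)-m\lambda-m\sqrt\hbar\,\partial_q\lambda\cdot y\Big]u\,.
\label{prof}
\ee
Here $V(Y)=[H_0(z+\sqrt\hbar\,Y)-H_0(z)-\sqrt\hbar\,dH_0(z)Y]/\hbar$ vanishes to second order at $Y=0$ and has bounded derivatives of order $\ge2$. With $m=0$, Eq.~\eq{prof} also holds along a trajectory of $H_0$.

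(a) {\it Let a trajectory of $H_m$ with energy near $E$ satisfy $\lambda\ge{\rm const}\cdot\delta$ on a bounded time interval, and let $\chi$ be its parallel-transported eigenspinor. Then \eq{prof} is solved, up to a negligible error, by a series $u=\sum_k\hbar^{k/2}u_k$ with}
\be
u_0=c_0\chi\,,\qquad i\partial_tc_0=\widehat Q_mc_0\,,\qquad\|\partial_t^{\,l}u_k\|_N\lesssim\delta^{-k-l}.
\label{series}
\ee
{\it Each bound is proportional to a norm $\|c_0(0)\|_{N'}$ of the initial profile.}

Near $\Sigma$ the condition $v\ne0$ makes $\lambda^2$ uniformly convex in time. The trajectory therefore approaches $\Sigma$ a bounded number of times. At each approach $\lambda\ge{\rm const}\cdot\max(\delta,|t-t_c|)$, where $t_c$ is the time of smallest $\lambda$. Hence $\int dt/\lambda\lesssim1$.

On either side of $t_c$, add $m(\int^t\partial_q^2\lambda\,dt)\,y$ to the momentum of a Jacobi field, integrating from the far end. As in \eq{reg}, the coefficients of the Jacobi equation become $O(\ln^2|t-t_c|)$. Thus the linearized flow is $\lesssim1$, and so is the propagator of $\widehat Q_m$ in every norm $\|\cdot\|_N$.

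Expand the bracket in \eq{prof} as $\sum_k\hbar^{k/2}L_k$. At order $k$ we need
\be
L_0u_k+L_1u_{k-1}+(L_2-i\partial_t)u_{k-2}+\sum_{l\ge3}L_lu_{k-l}=0\,.
\label{rec}
\ee
We have $L_0\chi=0$ and $\langle\chi|L_1|\chi\rangle=0$, and $L_0^{-1}=O(1/\lambda)$ on the complement of $\chi$. Write $u_k=c_k\chi+u_k^\perp$. The component of \eq{rec} orthogonal to $\chi$ gives $u_k^\perp$ in terms of lower orders. The component along $\chi$ at order $k+2$ gives a Schr\"odinger equation for $c_k$ with a source. Its Hamiltonian is $\langle\chi|L_2-L_1L_0^{-1}L_1|\chi\rangle$, which equals $\widehat Q_m$ by second-order perturbation theory.

The source contains only $u_k^\perp$ and lower orders. Using $\langle\chi|\partial_tu_k^\perp\rangle=-\langle\dot\chi|u_k^\perp\rangle$ and $\dot\chi=O(1/\lambda)$, we find by induction that it is $\lesssim\lambda^{-1}\delta^{-k}$. Its time integral is then $\lesssim\delta^{-k}$. Each time derivative of a coefficient costs at most $1/\lambda$, which completes the induction for \eq{series}. The expansion parameter is $\sqrt\hbar/\delta=\hbar^\eta$. The residual is therefore negligible, and by unitarity so is the error. This proves (a).

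Two consequences will be used. First, a coherent state with $\lambda(z)\ge\delta$ and arbitrary spin is, up to a negligible error, a sum $\sum_m\psi_m$ of such packets. At each order the $u_k^\perp$ are already determined, and we choose the $2S+1$ initial values $c_k(0)$ to cancel their sum. Second, $i\hbar\partial_t-H_m(z)$ acts on profiles as $\sqrt\hbar\,\hat e+i\hbar\partial_t$, so \eq{series} implies
\be
\|(\widehat H-H_m(z))^N\psi_m\|\lesssim\hbar^{N/2}.
\label{en}
\ee

The left side of \eq{trace} is the integral of ${\rm tr}\langle z|\rho|z\rangle$ against $f(z)\,dz/(2\pi\hbar)^d$. If $\lambda(z)\ge2\delta$, then by \eq{en} we need only keep the $\psi_m$ with $|H_m(z)-E|\le\delta$. If $\lambda(z)<2\delta$, then $(\widehat H-H_0(z))^N|z\rangle=O(\delta^N)$, and we need only keep $|H_0(z)-E|\le\delta R$. In the remaining terms we write $\rho$ as a time integral of the propagator.

Put $\delta'=\delta R^2$. By a {\it chain} we mean a bounded number of successive pieces of trajectories of the $H_m$, with energies within $\delta'$ of $E$, separated by gaps of at most $\delta'$ in time and in phase space. By the energy condition, the label of a chain can change only where $\lambda=O(\delta')$.

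(b) {\it The integrand at $(z,t)$ is negligible unless a closed chain of duration $t$ passes through $z$.}

Start from a coherent state with $\lambda\le2\delta$ and use \eq{prof} with $m=0$. Let $\|u\|_N'$ be the norm $\|u\|_N$ with $D/R$ in place of $D$. The commutators of $y$ and $D/R$ with $\widehat V$ cost at most a factor $R$. Those with $\hat{\bf s}\cdot{\bf C}/\hbar$ cost $1/(R\sqrt\hbar)=1/\delta\ge R$. Therefore $\partial_t\|u\|_N'\le{\rm const}\cdot\delta^{-1}\|u\|_N'$, and these norms stay bounded for a time $K\delta$, for any fixed $K$.

Expanding the evolved state in coherent states, we may thus keep only positions within $(\hbar R)^{1/2}\ll\delta$ and momenta within $\delta R$ of the trajectory of $H_0$. For large $K$, all these centers have $\lambda\ge2\delta$ and move away from $\Sigma$. We propagate each of them by (a) until $\lambda$ has fallen to $\delta$, expand again, and repeat. By the convexity of $\lambda^2$ a return takes a time of order one, so the number of stages is bounded. Each expansion costs a fixed power of $\hbar$, so the discarded terms remain negligible. The retained centers form chains, and their overlap with $|z\rangle$ is negligible unless the chain closes.

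(c) {\it A closed chain that meets the support of $f$, with duration $t$ in the support of $\tilde\rho$, lies within $\sqrt\hbar\,R^4$ of a periodic orbit, and $|t-T_{po}|\le\sqrt\hbar\,R^4$.}

Take any sequence of such chains with $\hbar\to0$. Velocities and forces are bounded, so a subsequence converges uniformly. The limit is a periodic orbit $z(\cdot)$, of period $T$ say, and it is nondegenerate by assumption. If it avoids $\Sigma$, the invertibility of $M_{po}-1$ shows that the distance is $O(\delta')$.

Otherwise, continue the chain periodically and let $\Delta z$ be its deviation from the orbit. Let $s_j$ be the midpoint of leg $j$. Choose the origin of time so that $\Delta z(s_1)\perp\dot z(s_1)$ up to $O(\delta')$, and put
\[
r=|t-T|+\max_j|\Delta z(s_j)|\,,\qquad t_r=r\sqrt{\ln(1/r)}\,.
\]
We know that $r\to0$. Suppose that $r\ge\delta'R^{1/2}$.

Let $s$ be the time measured from a passage. For $|s|\ge t_r$ the deviation, regularized as in \eq{reg}, obeys the regularized Jacobi equation up to terms $O(r^2/s^2)$, as long as it remains $O(r)$. These terms integrate to $O(r^2/t_r)=o(r)$, and the gaps contribute $O(\delta'\ell)=o(r)$. On each leg the regularized deviation is therefore a Jacobi field of size $O(r)$, up to $o(r)$. This field has $e=o(r)$.

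For $|s|\le t_r$ we use only that the force is bounded, whatever the label. Across this interval $\Delta q$ changes by $o(r)$, and $\Delta p$ changes by $O(t_r)=o(r|\ln r|)$. Let $b^{(j)}$ be the impact parameter of $\Delta q$ there. By \eq{reg}, the unregularized momentum $\xi$ at the two ends of the interval is $\mu b^{(j)}\ln(1/r)+o(r|\ln r|)$, with $\mu=-m_{j-1}$ and $\mu=m_j$. Comparing the two gives
\be
k_j\,b^{(j)}=o(r)\,.
\ee
If $k_j=0$, the label changes, because half-integer labels are nonzero. The chain must then come within $O(\delta')$ of $\Sigma$. So $b^{(j)}=o(r)$ at every passage.

Since $\det B_j\ne0$, the Jacobi field on leg $j$ must be $\theta_j\dot z+o(r)$ for some number $\theta_j$. Continuity of $x$ gives $\theta_{j+1}=\theta_j+o(r)$. Our choice of origin gives $\theta_1=o(r)$, and closure gives $\theta_{n+1}=T-t+o(r)$. Hence $r=o(r)$, which is absurd.

It follows that $r<\delta'R^{1/2}$. The same estimates then give $|\Delta z|\lesssim\delta'R^{1/2}$ at all times, which proves (c). Applied to exact orbits, the argument shows that they are isolated. By compactness they are finite in number.

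(d) {\it Let a packet with incoming profile $u^-$ and label $m_{j-1}$ be centered on a trajectory that hits $\Sigma$. Up to an error $\lesssim\hbar^{1/8}\|u^-\|_N$, with $N$ fixed, it leaves as a sum over $m_j$ of packets with profiles}
\be
u^+=F_j(b)\,e^{-ik_j\alpha x^2/2}\,u^-.
\label{pass}
\ee

For $S=1/2$ this is the transition rule of \cite{hage,fgh}. We derive it in the generality and with the bound that we need. Put $\tau=\hbar^{3/8}$. For $|t|\ge\tau$ we use the leading term of (a) with $\eta=1/8$. Its error is $\lesssim\sqrt\hbar/\tau$.

For $|t|\le\tau$ we use \eq{prof} along the trajectory $z_0(t)$ of $H_0$ through $(q_*,p_*)$. We drop $\widehat V$ and replace ${\bf C}$ by $G(vt+\sqrt\hbar\,y)$. This gives \eq{lz} with $\sigma=\sqrt\alpha\,(t/\sqrt\hbar+x)$. On its solutions each factor $D$ costs $\tau/\sqrt\hbar$. Both neglected terms therefore contribute $\lesssim\tau^2/\hbar$ to $\partial_tu$, and $\lesssim\tau^3/\hbar$ to $u$.

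To match the two descriptions, we compare the trajectories and their principal functions:
\[
q_m-q_0=O(t^2),\quad(p_m-p_0)\cdot y=-\mu\alpha tx+O(t^2|y|),\quad
{\cal R}_m-{\cal R}_0=p_*\cdot(q_m-q_0)-\tfrac12\mu\alpha t^2+O(t^3).
\]
In the frame of $z_0$ the outer packets at $t=\pm\tau$ thus have the profiles
\[
e^{-i\mu(\alpha t^2/2\hbar+\alpha tx/\sqrt\hbar+b^2\ln|t|/2)}\,u^\pm|\mu\rangle
\simeq e^{-i\mu(\sigma^2+b^2\ln|\sigma|)/2}\,e^{i\mu[\alpha x^2/2+b^2\ln(\alpha/\hbar)/4]}\,u^\pm|\mu\rangle\,.
\]
All errors here and in \eq{lzas} are $\lesssim(\sqrt\hbar/\tau+\tau^3/\hbar)\|u^\pm\|_N$, and both ratios equal $\hbar^{1/8}$. Reading off $c_\pm$ and using $c_+=Zc_-$ gives \eq{pass}. By \eq{Fphase}, $\|u^+\|_N\lesssim\|u^-\|_{N'}$, so the rule can be iterated. Inserting $\vartheta(\hbar^{1/4}b)$ does not increase the error. By \eq{epm}, the map \eq{pass} takes $\hat e^-$ exactly into $\hat e^+$.

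(e) {\it The tubes left by} (b) {\it and} (c) {\it give the sum in \eq{trace}.}

In a tube we write
\[
z=z(s)+\sqrt\hbar\,Y,\qquad Y\perp\dot z(s),\qquad t=T_{po}+\sqrt\hbar\,\theta\,,
\]
with $|Y|,|\theta|\le R^4$. The measure $dz\,dt/\hbar^d$ becomes $|\dot z|\,ds\,dY\,d\theta$ to leading order, and its total mass is $O(R^{8d})$. We may therefore omit the points within $\hbar^{1/4}$ of $\Sigma$, evaluate $f$ and $\tilde\rho$ on the orbit, and replace the energy condition by $|e(Y)|\le R$. One label $m$ remains at each point. Up to a phase, $|z\rangle=\Lambda_{z(s)}\phi_Y$, where $\phi_Y$ is the coherent state of unit width at $Y$.

We propagate this packet by (a) and (d) along the finite tree of trajectories issuing from $z(s)$. Distinct legs of energy $E$ meet only on $\Sigma$, and they separate at least linearly from it. Hence a branch overlaps the initial packet only if it is a periodic orbit through $z(s)$. As $s$ varies, the closed branches cover each primitive orbit once. The extra time $\sqrt\hbar\,\theta$ acts on the profile as $e^{-i\theta\hat e}$.

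All these approximations together cost $O(\hbar^{1/8}R^{N_0})$, with $N_0$ independent of $\eta$. For small $\eta$ we obtain \eq{trace} with
\be
{\cal A}_{po}=e^{i\gamma_{po}}\frac{|\dot z|}{(2\pi)^d}\int dY\,d\theta\,\langle\phi_Y|e^{-i\theta\hat e}\,{\cal U}|\phi_Y\rangle\,.
\label{model}
\ee
Here ${\cal U}$ is the product, once around the orbit, of the propagators of $\widehat Q_m$ and the maps \eq{pass} with their cutoffs. It commutes with $\hat e$.

To extend the integration we show that, for every $N$,
\be
|\langle\phi_Y|e^{-i\theta\hat e}\,{\cal U}|\phi_Y\rangle|\lesssim(1+|e(Y)|)^N(1+|Y|+|\theta|)^{-N}.
\label{decay}
\ee
Call a function centered at a point of phase space if all its moments about that point are $\lesssim1$. Along a leg the center follows a Jacobi field. At a passage, \eq{Fphase} leaves two cases. If $m_j=m_{j-1}$ and the center has $|b^{(j)}|\le3\hbar^{-1/4}$, the factor $\vartheta F_j$ shifts $\xi$ by $\nabla\Phi_j$, whose modulus is at least ${\rm const}\cdot\ell\,|b^{(j)}|$. Otherwise it yields $(1+|b^{(j)}|)^{-N}$ times a function with the same center. The final overlap decays equally fast with the distance between the two centers.

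Let $X$ be the sum of that distance, of $1+|e(Y)|$, and of the $|b^{(j)}|$ in the second case. Since $\det B_j\ne0$, each $\xi$, reduced to $x=0$, is bounded by ${\rm const}\cdot\max_j|b^{(j)}|$ plus terms $\lesssim X$. Comparison with the shifts gives $\max_j|b^{(j)}|\lesssim X$ for large $\ell$. The argument with the $\theta_j$ in (c) then gives $|Y|+|\theta|\lesssim X$, which proves \eq{decay}. For an orbit without passages, \eq{decay} follows directly from $\det(M_{po}-1)\ne0$.

We may now integrate in \eq{model} over all $\theta$ and over the whole slab $|e(Y)|\le R$. After an orthogonal symplectic change of variables, $\hat e=|\dot z|D_1$. The $\theta$ integral selects the fiber $D_1=0$, on which ${\cal U}$ acts as an operator ${\cal U}_0$ in $d-1$ variables. The integral over $e(Y)$ is a normalized Gaussian. What remains is
\[
e^{i\gamma_{po}}\,(2\pi)^{1-d}\int dY'\,\langle\phi_{Y'}|{\cal U}_0|\phi_{Y'}\rangle\,,\qquad Y'\in\mathbb R^{2d-2}.
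\]
Without passages this is the trace of a metaplectic operator, which gives the usual amplitude \cite{crr}. With passages, and with $z(s)$ on leg $n$, we have ${\cal U}_0=K''(\vartheta F_n)K_{n-1}\cdots K_1(\vartheta F_1)K'$, where $K'K''=K_n$. By completeness of the coherent states, the $Y'$ integral joins $K'$ and $K''$ into the kernel $K_n(b^{(1)},b^{(n)})$. It converges absolutely because $\det B_n\ne0$. This is \eq{amp}, and the proof is complete.

We now evaluate the amplitudes, beginning with orbits whose passages are all diabatic. For these the logarithm of $\hbar$ drops out of \eq{F}. If $|m_j|=S$, as is always the case for spin $1/2$, then $F_j=\exp(-\pi Sb^2/2)$ and \eq{amp} is a Gaussian integral. Let ${\sf W}$ be the real Hessian matrix of $\sum_jW_j(b^{(j+1)},b^{(j)})$. Up to a negligible error,
\be
{\cal A}_{po}=\frac{\exp(i\gamma_{po}-i\pi\sum_j\nu_j/2)}{\prod_j|\det B_j|^{1/2}\;\det({\sf W}+i\pi S)^{1/2}}\,,
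\label{dia}
\ee
where the principal root of each eigenvalue is taken. Multiplication by $F_j$ quantizes the imaginary kick $\xi\to\xi+i\pi Sb$. We therefore define the complex monodromy matrix
\be
M_{po}=P_n\begin{pmatrix}1&0\\ i\pi S&1\end{pmatrix}\cdots P_1\begin{pmatrix}1&0\\ i\pi S&1\end{pmatrix}.
\label{mono}
\ee
Hill's formula \cite{hill} is a polynomial identity in the kicks, and here it reads $\det(M_{po}-1)=\pm\det({\sf W}+i\pi S)\prod_j\det B_j$. So \eq{dia} is Gutzwiller's amplitude $\det(M_{po}-1)^{-1/2}$, up to the Berry and Maslov phases. The determinant cannot vanish, because ${\sf W}$ is real and symmetric. For $|m_j|<S$, each $F_j$ is a polynomial in $a$ without constant term. The amplitude is then a finite sum of terms of the same kind, in which the monomial $a^l$ gives the kick $i\pi l/2$.

Suppose next that $n'\ge1$ of the passages are not diabatic. We claim that
\be
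{\cal A}_{po}=O\big(|\ln\hbar|^{-(d+1)n'/2}\big)\,.
\label{logs}
\ee
Integrate first over the diabatic passages. This leaves a finite sum of integrals over the other variables, denoted collectively by $b$. Their phases are $\Psi=\sum\Phi_j+\Omega$, where $\Omega$ is a fixed quadratic form with ${\rm Im}\,\Omega\ge0$. On the support of the cutoffs, $|\nabla\Psi|\ge{\rm const}\cdot\ell|b|$ and all higher derivatives of $\Psi$ are $O(\ell)$. Outside a fixed neighborhood of $b=0$, each integration by parts gains $1/(\ell|b|)$. That region therefore contributes less than any power of $1/\ell$.

Inside the neighborhood the integrand is $\exp[-i\ell\sum k_j(b^{(j)})^2/4]$ times a smooth function $A(b)$ that is independent of $\hbar$. Stationary phase in the large parameter $\ell$ gives the asymptotic series
\be
\prod_j\Big(\frac{4\pi}{ik_j\ell}\Big)^{(d-1)/2}\exp\Big(\sum_j\frac{\nabla_j^2}{ik_j\ell}\Big)A\,\Big|_{b=0}\,.
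\label{statph}
\ee
Since $h_j(0)=0$, a term survives only if it contains every $\nabla_j^2$. This proves \eq{logs}. In particular, only the diabatic orbits through $\Sigma$ survive as $\hbar\to0$. This establishes the hypothesis of Frisk and Guhr for the systems \eq{ham}.

The bound \eq{logs} is attained. Take $d=2$ and $S=1/2$, and consider a self-retracing orbit of a time-reversal invariant system that meets $\Sigma$ only at its two turning points. Here $k_1=k_2=\pm1$, and time reversal gives $B_1=B_2=B$. By \eq{Z}, the coefficient of $(b^{(1)}b^{(2)})^2$ in $A$ has modulus $(2\pi|B|)^{-1}(\pi/2)(2/|B|)$. Equation \eq{statph} then yields
\be
|{\cal A}_{po}|=\frac{8\pi}{B^2\,|\ln\hbar|^3}+O\big(|\ln\hbar|^{-4}\big)\,.
\label{libr}
\ee
A sum over the diabatic orbits alone is thus, in general, only logarithmically accurate. The power-law remainder in \eq{trace} requires the full integral \eq{amp}.

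As an illustration we take the quantum dot of Refs.~\cite{cham,pamb}, with unit mass and $E>0$:
\be
\widehat H=\tfrac12\big(\hat p_x^2+\hat p_y^2+\omega_x^2x^2+\omega_y^2y^2\big)+\bar\kappa\,(\sigma_y\hat p_x-\sigma_x\hat p_y)\,.
\ee
With $q=(p_x,p_y)$ and $p=-(x,y)$ this has the form \eq{ham}, with ${\bf C}=2\bar\kappa(-q_2,q_1,0)$. All our conditions on $H_0$, ${\bf C}$ and $E$ hold. Put $w=\omega_y/\omega_x$ and $\varepsilon=\bar\kappa/\sqrt{2E+\bar\kappa^2}$. Along the $x$ axis there are two primitive diabatic orbits, with constant spin $\sigma_y=\pm1$:
\[
q_1=\pm\sqrt{2E+\bar\kappa^2}\,(\cos\varphi-\varepsilon)\,,\qquad\varphi=\omega_xt\,,\qquad{\cal S}=\frac{2\pi}{\omega_x}\Big(E+\frac{\bar\kappa^2}2\Big).
\]
They are the orbits A$_x^\pm$ of \cite{pamb}, where they are called adiabatic. Their transverse Jacobi equation is
\be
\frac{d^2q_2}{d\varphi^2}+w^2\Big(1+\frac\varepsilon{\cos\varphi-\varepsilon+i0}\Big)q_2=0\,.
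\label{hilleq}
\ee
The principal value in \eq{hilleq} reproduces the regularization \eq{reg}, and the delta function reproduces the kicks in \eq{mono}. Thus $M_{po}$ is the monodromy matrix of \eq{hilleq} along a contour that avoids the two poles. Write ${\rm tr}\,M_{po}=2\cos\Theta$. If $2w$ is not an integer, first-order perturbation theory on that contour gives
\be
\Theta=2\pi w+\frac{w\varepsilon}2\oint\frac{d\varphi}{\cos\varphi+i0}+O(\varepsilon^2)=2\pi w-i\pi w\varepsilon+O(\varepsilon^2)\,.
\ee
In the variable $q_2$, the $B_j$ tend to nonzero multiples of $\sin\pi w$ as $\varepsilon\to0$. The orbits are therefore nondegenerate for every sufficiently small fixed $\varepsilon>0$. The phase of \eq{dia} follows from that of the oscillator by continuity in $\varepsilon$ and $w$. The $r$th repetition has ${\cal A}=(-1)^r/[2i\sin(r\Theta/2)]$, and the two orbits contribute to \eq{dg}
\be
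\delta g_x(E)=\frac2{\hbar\omega_x}\sum_{r\ge1}(-1)^r\,{\rm Im}\,\frac{\exp[2\pi ir(E+\bar\kappa^2/2)/\hbar\omega_x]}{\sin(r\Theta/2)}\,.
\ee
The orbits along the $y$ axis follow by exchanging the frequencies. The imaginary part of $\Theta$ damps the repetitions exponentially, because the edges of a wave packet are converted to the other spin state at each turning point. The two axial orbits that stay on one energy surface have periods $(4/\omega_x)\arccos(\pm\varepsilon)$ and the amplitudes \eq{libr}.

In summary, mode conversion can be included in the periodic orbit theory at fixed spin, with a controlled error. Each leg of an orbit has a finite regularized stability matrix, and each passage acts as an aperture in the impact parameter. Diabatic passages make the monodromy matrix complex, and all other passages suppress the orbit by powers of $1/|\ln\hbar|$.

Some cases remain outside our proof. The field must depend on the coordinates alone or on the momenta alone. This excludes the Thomas term, and the Rashba term in an orbital magnetic field. For integer spin the label $m=0$ needs a further nondegeneracy condition in step (c). The remainder is not shown to be uniform as $\det B_j\to0$ or as the coupling tends to zero, so the crossover to the weak-coupling formula of \cite{boke} is still open. We have made no numerical comparison with quantum spectra.

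\end{document}
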